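\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\vert{#1}\right\vert}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\pair}[1]{\langle{#1}\rangle}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\begin{document}
\title{Counting K\"ahler--Einstein toric Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J45; Secondary 14M25, 32Q20, 52B20}
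\keywords{Toric, Fano, canonical singularities, K-stability, lattice polytopes}
\begin{abstract}
The number of K\"ahler--Einstein toric Fano $n$-folds with canonical singularities is shown to be doubly exponential in $n$. Up to polynomial factors, the logarithm of the count is $2^n$ for the terminal varieties, $3^n$ for the centrally symmetric ones, and $4^n$ for those symmetric in the sense of Batyrev and Selivanova. We also estimate the count under any fixed lower bound on the stability threshold, and deduce that almost all canonical toric Fano varieties are K-unstable.
\end{abstract}
\maketitle

\section{Introduction}
A complex projective variety is \emph{Fano} if it is log terminal and has ample anticanonical divisor. In each dimension only finitely many toric Fano varieties have canonical singularities (\cite{Hen83,LZ91,BB92}). There are sixteen surfaces, and Kasprzyk~\cite{Kas10} found $674,\!688$ threefolds. In dimension four the Gorenstein varieties alone number $473,\!800,\!776$ (\cite{KS00}); for the fourfolds given by simplices see~\cite{Ghi26}.

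The Fano varieties that appear in moduli spaces are the K-polystable ones, or equivalently those with a (singular) K\"ahler--Einstein metric. For toric varieties this condition is the vanishing of a barycentre (\cite{WZ04,BB13,Berm16}). It holds for the \emph{symmetric} varieties of Batyrev and Selivanova~\cite{BS99}, though not only for them (\cite{NP11}). The tables suggest that it is rare: it selects $32$ of the $4319$ Gorenstein threefolds (\cite{Yot17}).

This paper measures how much of the classification survives a stability condition as the dimension $n$ grows. Stability is quantified by the threshold $\delta(X)$. For toric $X$ this lies in $(0,1]$, and equals $1$ exactly in the K\"ahler--Einstein case. We prove that, for each fixed $0<\eta\leq 1$, the number of canonical toric Fano $n$-folds with $\delta(X)\geq\eta$ is doubly exponential, with inner base of order $1/\eta$. It follows that the proportion of varieties with $\delta(X)\geq\eta$ tends to zero. For three natural classes we find the inner base exactly. We also obtain doubly exponentially many rigid terminal K\"ahler--Einstein Fano $n$-folds.

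The results are collected in Table~\ref{tab:rates} and stated in full in Theorem~\ref{thm:main}.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|}
\hline
Toric Fano $n$-folds&$\lambda_-$&$\lambda_+$\\
\hline
Terminal, $\delta\geq\eta$&$2$&$2$\\
Canonical, centrally symmetric&$3$&$3$\\
Canonical, symmetric&$4$&$4$\\
Canonical, K\"ahler--Einstein&$4$&$12$\\
Canonical, $\delta\geq 1/r$, $r\in\Z_{>0}$&$(r+1)^{r+1}/r^r$&$8r+4$\\
\hline
\end{tabular}
\medskip
\caption{For large $n$, the logarithm of the number of isomorphism classes lies between $n^{-c}\lambda_-^n$ and $n^{c}\lambda_+^n$.}
\label{tab:rates}
\end{table}

The upper bound in the symmetric case rests on a sharp inequality. If a lattice $n$-tope has a unique interior lattice point, and this point is the mean of all its lattice points, then it has at most $\binom{2n+1}{n}$ lattice points. The proof is a finite-dimensional adaptation of ideas developed for Ehrhart's volume conjecture. Testing stability against the order of vanishing at a point goes back to Berman--Berndtsson~\cite{BB17} and Fujita~\cite{Fuj18}. That a unique interior lattice point makes a Bergman space one-dimensional, so that~\cite{Ber06} applies, is the key observation of~\cite{OAI26}. We replace the K\"ahler--Einstein metric by a balanced one, in the spirit of~\cite{RTZ21}. The lower bounds use Behrend's device~\cite{Beh46} of selecting lattice points on a sphere.

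The answer given here is not complete. We do not determine the exact base for the class of all canonical K\"ahler--Einstein varieties, and we prove no doubly exponential lower bound for the Gorenstein or $\Q$-factorial ones.

\section{Fano Polytopes and Stability}\label{sec:polytopes}
Let $N\cong\Z^n$ be a lattice with dual $M$. Volumes are normalised so that both lattices have covolume one. For a convex body $K\subset N_\R$ with the origin in its interior $K^\circ$, put
$$K^\vee:=\set{u\in M_\R\mid\pair{u,v}\geq-1\text{ for all }v\in K}.$$

\begin{defn}
A lattice $n$-tope $P\subset N_\R$ is \emph{Fano} if $P^\circ\cap N=\set{0}$. It is \emph{terminal} if, in addition, each of its nonzero lattice points is a vertex. It is \emph{symmetric} if the origin is the only vector fixed by all the lattice automorphisms of $P$, and \emph{centrally symmetric} if $P=-P$.
\end{defn}

The cones over the faces of $P$ define a toric variety $X_P$. This identifies Fano polytopes modulo $GL(n,\Z)$ with isomorphism classes of toric Fano $n$-folds with canonical singularities, and terminal polytopes with terminal varieties (see~\cite[Section~2]{Kas10}).

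Let $b\in M_\R$ be the barycentre of $P^\vee$, and set
$$\sigma(P):=1+\max_{v\in P}\pair{b,v}.$$
Then $\delta(X_P)=1/\sigma(P)$ by~\cite[Section~7]{BJ20}; the reader may take this as the definition of $\delta$. Clearly $\sigma(P)\geq 1$, with equality if and only if $b=0$. By~\cite{BB13,Berm16}, $b=0$ if and only if $X_P$ is K\"ahler--Einstein, if and only if it is K-polystable; otherwise $X_P$ is K-unstable. Every automorphism of $P$ fixes $b$, so $b=0$ when $P$ is symmetric.

\begin{eg}\label{eg:simplex}
In the lattice $A_m:=\set{x\in\Z^{m+1}\mid\sum x_i=0}$, the inequalities $x_i\geq-1$ define a Fano simplex $\Delta_m$. Cyclic permutation of the coordinates preserves $\Delta_m$ and fixes only the origin. For $r\in\Z_{>0}$ we have
$$\abs{r\Delta_m\cap A_m}=\binom{r(m+1)+m}{m}.$$
\end{eg}

\begin{eg}\label{eg:terminal}
Let $Z_n:=\conv(\pm\set{0,1}^n)$. Its points satisfy $\abs{x_i}\leq 1$ and $x_i-x_j\leq 1$. Hence its lattice points are exactly $\pm\set{0,1}^n$, and only the origin is interior. The indicator vector of a nonempty set $I$ is the unique maximiser on $Z_n$ of $(n+1)\sum_{i\in I}x_i-\sum_{i\notin I}x_i$. Thus $Z_n$ is terminal.
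\end{eg}

A lattice subpolytope of a Fano (resp.\ terminal) polytope is again Fano (resp.\ terminal), provided it has the origin in its interior. The next two lemmas pass between polytopes and equivalence classes.

\begin{lem}\label{lem:upper}
Up to $GL(n,\Z)$, there are at most $(2n\cdot n!\,V+1)^{nG}$ Fano $n$-topes with volume at most $V$ and at most $G$ lattice points.
\end{lem}
\begin{proof}
By~\cite[Theorem~2]{LZ91}, a lattice $n$-tope of volume at most $V$ is affinely unimodularly equivalent to one contained in a cube of side $n\cdot n!\,V$. Translating the interior lattice point back to the origin, we obtain a linearly equivalent polytope whose coordinates have absolute value at most $n\cdot n!\,V$. It is determined by a list of $G$ lattice points in that range, repetitions being allowed.
\end{proof}

\begin{lem}\label{lem:lower}
Let $S\subset N$ be finite. Any $k$ distinct $n$-topes with vertices in $S$ represent at least $k/\abs{S}^n$ classes modulo $GL(n,\Z)$.
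\end{lem}
\begin{proof}
Fix one of the polytopes, and $n$ linearly independent vertices of it. A linear map onto another of the polytopes is determined by the images of these vertices, which lie in $S$.
\end{proof}

\section{Lattice Points in Fano Polytopes}\label{sec:points}
The two estimates proved in this section are the following.

\begin{thm}\label{thm:points}
Let $P$ be a Fano $n$-tope, and write $\sigma=\sigma(P)$.
\begin{itemize}
\item[(i)] We have $\vol P\leq(8\sigma)^n$ and $\abs{P\cap N}\leq(8\sigma+4)^n$.
\item[(ii)] If the lattice points of $P$ sum to zero, and in particular if $P$ is symmetric, then $\abs{P\cap N}\leq\binom{2n+1}{n}$. This bound is attained by $\Delta_n$.
\end{itemize}
\end{thm}

For part~(i) we need three inequalities for a convex body $L$ in $\R^n$.
\begin{itemize}
\item[(a)] If $L$ has barycentre $0$, then $\vol L\cdot\vol L^\vee\leq(2\pi)^n/n!$. This follows from the Blaschke--Santal\'o bound $\pi^n/\Gamma(n/2+1)^2$ (see~\cite{Sch14}), since $n!\leq 2^n\Gamma(n/2+1)^2$.
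\item[(b)] If $L=-L$, then $\vol L\cdot\vol L^\vee\geq\pi^n/n!$ (\cite{Kup08}).
\item[(c)] If $0\in L$, then $\vol\conv(L\cup-L)\leq 2^n\vol L$ (\cite{RS58}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:points}(i)]
Let $b$ be the barycentre of $P^\vee$, and put
$$L:=P^\vee-b,\qquad Q:=L^\vee,\qquad K:=Q\cap-Q.$$
Write $\|v\|_P:=\min\set{t\geq 0\mid v\in tP}=\max_{u\in P^\vee}(-\pair{u,v})$, and likewise for $Q$. Then
\begin{equation}\label{eq:gauge}
\|v\|_Q=\|v\|_P+\pair{b,v}.
\end{equation}
In particular $P\subset\sigma Q$.

We claim that $K^\circ\cap N=\set{0}$. Let $v\in K^\circ\cap N$. After changing its sign we may assume that $\pair{b,v}\geq 0$. Then~\eqref{eq:gauge} gives $\|v\|_P\leq\|v\|_Q<1$, so $v=0$. By Minkowski's theorem, $\vol K\leq 2^n$.

Since $K^\vee=\conv(L\cup-L)$, inequalities (b), (c), and (a) give in turn
$$\vol K\geq\frac{\pi^n}{n!\,\vol K^\vee}\geq\frac{\pi^n}{n!\,2^n\vol L}\geq\frac{\vol Q}{4^n}.$$
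Hence $\vol P\leq\sigma^n\vol Q\leq(8\sigma)^n$.

Finally, by the claim the bodies $v+\frac12K$, where $v\in P\cap N$, have disjoint interiors. They all lie in $(\sigma+\frac12)Q$. Therefore
$$\abs{P\cap N}\leq(2\sigma+1)^n\,\frac{\vol Q}{\vol K}\leq(8\sigma+4)^n.\qedhere$$
\end{proof}

We turn to part~(ii). Identify $N$ with $\Z^n$, and put $A:=P\cap N$ and $\ell:=\abs{A}$. Let $W$ be the space of Laurent polynomials spanned by the monomials $z^a$, $a\in A$. On $T:=(\C^*)^n$ we use the invariant measure $d\mu:=\abs{z_1\cdots z_n}^{-2}d\lambda$, where $d\lambda$ is Lebesgue measure. For a basis $f=(f_1,\ldots,f_\ell)$ of $W$ define
$$\abs{f}^2:=\sum_i\abs{f_i}^2,\qquad I(f):=\int_T\frac{d\mu}{\abs{f}^2}.$$
For any two bases, the ratio of the functions $\abs{f}^2$ is bounded above and below by positive constants. In polar coordinates,
\begin{equation}\label{eq:polar}
\int_T\frac{\abs{z^m}^2\,d\mu}{\sum_{a\in A}\abs{z^a}^2}=(2\pi)^n\int_{\R^n}\frac{e^{2\pair{u,m}}\,du}{\sum_{a\in A}e^{2\pair{u,a}}},
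\end{equation}
and this is finite if and only if $m\in P^\circ$. In particular $I(f)$ is finite.

\begin{lem}\label{lem:convex}
For every basis $f$ of $W$ and all $w_1,\ldots,w_\ell\in\R$, the function
$$g(t):=-\log I(e^{tw_1}f_1,\ldots,e^{tw_\ell}f_\ell)$$
is convex on $\R$.
\end{lem}
\begin{proof}
We use~\cite[Theorem~1.1]{Ber06}. Let $\varphi(\tau,z)$ be plurisubharmonic on a pseudoconvex domain, and let $B_\tau$ be the Bergman kernel of the space of holomorphic functions on the slice over $\tau$ that are square integrable against $e^{-\varphi}d\lambda$. The theorem states that $\log B_\tau(z,z)$ is plurisubharmonic or identically $-\infty$. Apply it on $\C\times T$ with
$$\varphi(\tau,z):=\log\sum_i\abs{e^{\tau w_i}f_i(z)}^2+\log\abs{z_1\cdots z_n}^2.$$

For fixed $\tau$, the measure $e^{-\varphi}d\lambda$ is comparable to $(\sum_a\abs{z^a}^2)^{-1}d\mu$. The latter is invariant under rotations of the coordinates. By Parseval's identity, the squared norm of a Laurent series for this measure is the sum of the squared norms of its terms. Now~\eqref{eq:polar} and $P^\circ\cap N=\set{0}$ show that the square integrable holomorphic functions are exactly the constants. Thus $\log B_\tau(z,z)=g(\mathrm{Re}\,\tau)$. A subharmonic function of $\tau$ that depends only on $\mathrm{Re}\,\tau$ is convex.
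\end{proof}

\begin{lem}\label{lem:balanced}
Suppose that $\sum_{a\in A}a=0$. Then $W$ has a basis $h=(h_a)_{a\in A}$ such that
\begin{equation}\label{eq:balanced}
\int_T\frac{h_a\overline{h}_{a'}}{\abs{h}^4}\,d\mu=
\begin{cases}I(h)/\ell&\text{if }a=a',\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{lem}
\begin{proof}
For $x\in\R^A$ let $J(x):=I\big((e^{x_a}z^a)_{a\in A}\big)$, so that
$$J(x)=(2\pi)^n\int_{\R^n}\frac{du}{\sum_ae^{2(x_a+\pair{u,a})}}.$$
Let $H\subset\R^A$ be the hyperplane $\sum x_a=0$. By hypothesis $H$ contains the subspace $U:=\set{(\pair{u,a})_{a\in A}\mid u\in\R^n}$, and $J$ is invariant under translation by $U$.

The function $y\mapsto\max_ay_a$ is continuous, homogeneous of degree one, and positive on $H\setminus\set{0}$. Since $A$ spans $\R^n$, there is a constant $\kappa>0$ such that
$$\max_a\,(x_a+\pair{u,a})\geq\kappa(\abs{x}+\abs{u})\quad\text{for all }x\in H\cap U^\perp,\ u\in\R^n.$$
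Hence $J(x)\to0$ as $x\to\infty$ in $H\cap U^\perp$, and so $J$ attains a maximum on $H$ at some point $x$. Set $h_a:=e^{x_a}z^a$. At this point the partial derivatives
$$\frac{\partial J}{\partial x_a}=-2\int_T\frac{\abs{h_a}^2}{\abs{h}^4}\,d\mu$$
are all equal, and their sum is $-2I(h)$. This proves~\eqref{eq:balanced} for $a=a'$. The remaining integrals vanish because $\abs{h}$ is invariant under rotations of the coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points}(ii)]
Give $W$ the Hermitian product for which the basis $h$ of Lemma~\ref{lem:balanced} is orthonormal. Filter $W$ by the order of vanishing at $p:=(1,\ldots,1)\in T$, and choose an orthonormal basis $f$ adapted to this filtration. Let $w_i$ be the order of $f_i$ at $p$. The $k$-th graded piece of the filtration embeds in the space of forms of degree $k$ in $n$ variables, so
\begin{equation}\label{eq:jets}
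\abs{\set{i\mid w_i=k}}\leq\binom{k+n-1}{n-1}.
\end{equation}

The change of basis is unitary. Hence $\abs{f}=\abs{h}$, and $f$ also satisfies~\eqref{eq:balanced}. The function $g$ of Lemma~\ref{lem:convex} therefore has
$$g'(0)=\frac{2}{I(f)}\sum_iw_i\int_T\frac{\abs{f_i}^2}{\abs{f}^4}\,d\mu=\frac{2}{\ell}\sum_iw_i.$$

For $t\geq1$, each function $e^{tw_i}f_i$ is bounded independently of $t$ on the ball of radius $e^{-t}$ about $p$. Integrating over this ball alone gives $g(t)\leq 2nt+O(1)$. Since $g$ is convex, $g'(0)\leq 2n$. In other words $\sum_iw_i\leq n\ell$. Combining this with~\eqref{eq:jets}, we obtain
$$\ell\leq\sum_i(n+1-w_i)\leq\sum_{k=0}^n(n+1-k)\binom{k+n-1}{n-1}=\binom{2n+1}{n}.$$

If $P$ is symmetric then $\sum_{a\in A}a$ is fixed by every automorphism, and so vanishes. Sharpness is the case $r=1$ of Example~\ref{eg:simplex}.
\end{proof}

\section{Families of Fano Polytopes}\label{sec:families}
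Each construction below starts from a large set of lattice points in convex position and takes its subsets invariant under a cyclic group. The group controls the barycentre of the dual, which we never need to compute. For $r\in\Z_{>0}$ put $\lambda_r:=(r+1)^{r+1}/r^r$; thus $\lambda_1=4$.

\begin{prop}\label{prop:canonical}
Fix $r\in\Z_{>0}$. For all large $n$ there are at least $\exp(\lambda_r^n/n^5)$ inequivalent Fano $n$-topes with $\sigma(P)\leq r$. When $r=1$ they may be taken to be symmetric.
\end{prop}
\begin{proof}
Let $m:=n-r+1$ and $G:=\abs{r\Delta_m\cap A_m}$. The largest term in the binomial expansion of $(1+r)^{(r+1)m}$ is $\binom{(r+1)m}{m}r^{rm}$. With Example~\ref{eg:simplex} this gives
$$\frac{\lambda_r^m}{(r+1)m+1}\leq G\leq 2^{(r+1)(m+1)}.$$

Let $\Phi:=\set{e_i-e_j\mid i\neq j}\subset\Delta_m$. Together with the origin, these are the only points of $A_m$ with $\sum x_i^2\leq 2$. On $r\Delta_m$ we have $\sum x_i^2\leq r^2(m+1)^2$. Hence some sphere $\sum x_i^2=\rho$, where $\rho>2$, meets $r\Delta_m\cap A_m$ in a set $S$ with
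$$\abs{S}\geq\frac{G-m(m+1)-1}{r^2(m+1)^2}.$$
Cyclic permutation of the coordinates preserves $S$, and there are at least $2^{\abs{S}/(m+1)}$ invariant subsets $B\subset S$. For such a subset let $C_B:=\conv(B\cup\Phi)$. This polytope contains the origin in its interior. Since the ball is strictly convex, $C_B\cap S=B$.

Let $N':=\Z^r/\Z(1,\ldots,1)$, and let $v_1,\ldots,v_r$ be the images of the standard basis. In $N:=N'\oplus A_m$, a lattice of rank $n$, define
$$P_B:=\conv\big((\set{v_1}\times C_B)\cup\set{(v_2,0),\ldots,(v_r,0)}\big).$$
For $r=1$ this is just $C_B$, which is symmetric. In general $\set{v_1}\times C_B$ is the fibre of $P_B$ over $v_1$, so distinct subsets give distinct polytopes.

We check that $P_B$ is Fano. Its projection to $N'_\R$ is the Fano simplex of $\Proj^{r-1}$, in which the origin has all barycentric coordinates equal to $1/r$. The fibre over the origin is therefore $\frac1rC_B\subset\Delta_m$. The interior lattice points of $P_B$ are the interior lattice points of this fibre, and the origin is the only one.

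The cyclic group acts on $P_B$, trivially on $N'$ and with no nonzero fixed vector on $A_m$. Hence the barycentre $b$ of $P_B^\vee$ vanishes on $A_m$. The $r$ numbers $1+\pair{b,(v_i,0)}$ are nonnegative, because $b\in P_B^\vee$ and $(v_i,0)\in P_B$. Their sum is $r$. At each vertex of $P_B$ the function $1+\pair{b,\cdot}$ takes one of these values, so $\sigma(P_B)\leq r$.

All the vertices lie in one set of at most $G+r$ points. By Lemma~\ref{lem:lower}, the logarithm of the number of classes is at least
$$\frac{\abs{S}\log 2}{m+1}-n\log(G+r).$$
The first term is at least a positive constant times $\lambda_r^n/n^4$, and the second is $O(n^2)$.
\end{proof}

\begin{prop}\label{prop:central}
For all large $n$ there are at least $\exp(3^n/n^2)$ inequivalent centrally symmetric Fano $n$-topes, and at least $\exp(2^{n-1})$ inequivalent centrally symmetric terminal ones.
\end{prop}
\begin{proof}
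For some $k\geq 2$, the set $S$ of vectors in $\set{0,\pm1}^n$ with exactly $k$ nonzero entries has at least $(3^n-2n-1)/n$ elements. It lies on a sphere of radius greater than one. The $2^{\abs{S}/2}$ subsets $B=-B$ of $S$ thus give distinct polytopes $\conv(B\cup\set{\pm e_1,\ldots,\pm e_n})$. These are contained in $[-1,1]^n$, and so are Fano. By Lemma~\ref{lem:lower} they represent at least $2^{\abs{S}/2}/3^{n^2}$ classes.

For the second claim, let $B\subset\set{0,1}^n\setminus\set{0}$ contain $e_1,\ldots,e_n$. By Example~\ref{eg:terminal}, $\conv(\pm B)$ is terminal with vertex set $\pm B$. There are $2^{2^n-n-1}$ choices of $B$, giving at least $2^{2^n-n-1}/2^{n(n+1)}$ classes.
\end{proof}

A sparser choice of vertices gives varieties with no deformations at all. We shall require the following criterion.

\begin{thm}[{\cite[Theorem~5.1]{Tot12}}]\label{thm:Totaro}
A toric Fano variety that is smooth in codimension two and $\Q$-factorial in codimension three is rigid.
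\end{thm}

\begin{prop}\label{prop:rigid}
For all large $n$ there are at least $\exp(2^{n/2-2})$ inequivalent centrally symmetric terminal Fano $n$-topes $P$ such that $X_P$ is rigid.
\end{prop}
\begin{proof}
Let $m:=\lfloor n/2\rfloor$, and regard $S:=\set{(x,x^3)\mid x\in\F_{2^m}^*}$ as a subset of $\F_2^n$. No four distinct elements of $S$ sum to zero. Indeed, for $x\neq y$ the elements $x+y$ and $x^3+y^3=(x+y)^3+xy(x+y)$ determine $xy$, and hence the pair $\set{x,y}$. Adjoining a vector outside the span of $S$ preserves this property, so we may enlarge $S$ until it contains a basis $E$ of $\F_2^n$. Lift $S$ to $\set{0,1}^n$; then $E$ becomes a basis of $\R^n$.

For $E\subset B\subset S$, the polytope $P:=\conv(\pm B)$ is terminal with vertex set $\pm B$. Recall that a lattice polygon whose only lattice points are its vertices is a unimodular triangle or a parallelogram. Applied to the triangles spanned by the origin and an edge of $P$, this shows that $X_P$ is smooth in codimension two.

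A two-dimensional face of $P$ contains no pair of opposite vertices, so its vertices reduce modulo two to distinct elements of $S$. The four vertices of a parallelogram sum to zero modulo two. Hence every two-dimensional face is a triangle, and $X_P$ is $\Q$-factorial in codimension three. By Theorem~\ref{thm:Totaro}, $X_P$ is rigid.

Lemma~\ref{lem:lower} gives at least $2^{2^m-1-n}/2^{n(n+1)}$ classes, which exceeds $\exp(2^{n/2-2})$ for large $n$.
\end{proof}

\section{K\"ahler--Einstein Toric Fano Varieties}\label{sec:count}
We now combine the estimates of Section~\ref{sec:points} with the constructions of Section~\ref{sec:families}. Varieties are counted up to isomorphism.

\begin{thm}\label{thm:main}
Fix $0<\eta\leq 1$, and let $r:=\lfloor1/\eta\rfloor$. The following hold for all sufficiently large $n$.
\begin{itemize}
\item[(i)] The number $c_n(\eta)$ of canonical toric Fano $n$-folds with $\delta\geq\eta$ satisfies
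$$n^{-5}\left(\frac{(r+1)^{r+1}}{r^r}\right)^{n}\leq\log c_n(\eta)\leq n^3\left(\frac{8}{\eta}+4\right)^{n}.$$
In particular, the number $c_n(1)$ of K\"ahler--Einstein ones satisfies
$$n^{-5}4^n\leq\log c_n(1)\leq n^312^n.$$
\item[(ii)] The number $s_n$ of symmetric canonical toric Fano $n$-folds satisfies
$$n^{-5}4^n\leq\log s_n\leq n^34^n.$$
\item[(iii)] The number $z_n$ of centrally symmetric canonical toric Fano $n$-folds satisfies
$$n^{-2}3^n\leq\log z_n\leq n^33^n.$$
\item[(iv)] The number $t_n(\eta)$ of terminal toric Fano $n$-folds with $\delta\geq\eta$ satisfies
$$2^{n-1}\leq\log t_n(\eta)\leq n^32^n.$$
At least $\exp(2^{n/2-2})$ of these are both K\"ahler--Einstein and rigid.
\end{itemize}
\end{thm}
\begin{proof}
The lower bounds are Propositions~\ref{prop:canonical}, \ref{prop:central}, and~\ref{prop:rigid}.

In each of the four classes $\sigma(P)\leq1/\eta$, so $\vol P\leq(8/\eta)^n$ by Theorem~\ref{thm:points}(i). If every polytope in the class has at most $G$ lattice points, then by Lemma~\ref{lem:upper} the logarithm of the count is $O(G\,n^2\log n)$. It remains to supply $G$.

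In case~(i), Theorem~\ref{thm:points}(i) gives $G\leq(8/\eta+4)^n$. In case~(ii), Theorem~\ref{thm:points}(ii) gives $G\leq\binom{2n+1}{n}\leq4^n$. The other two cases use the classical congruence argument of Minkowski. In case~(iii), if $v,w\in P\cap N$ are congruent modulo three then $(v-w)/3$ is a lattice point of $\frac23P$. Hence $v=w$, and $G\leq3^n$. In case~(iv), the midpoint of two distinct lattice points congruent modulo two is a lattice point that is not a vertex, so it is the origin. Each residue class thus contains at most two lattice points of $P$, and $G\leq2^{n+1}$.
\end{proof}

\begin{cor}
For every $0<\eta\leq1$, the proportion of canonical toric Fano $n$-folds with $\delta\geq\eta$ tends to zero as $n\to\infty$. In particular, almost all canonical toric Fano varieties are K-unstable.
\end{cor}
\begin{proof}
Choose an integer $r>8/\eta+4$. Since $\lambda_r>r$, Theorem~\ref{thm:main}(i) gives $c_n(\eta)/c_n(1/r)\to0$. The total number of varieties is at least $c_n(1/r)$.
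\end{proof}

\end{document}
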